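\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathfrak F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\ee}{\mathrm e}

\title{On Exact Regeneration under Condition (T)\\ for Random Walk in Mixing Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Guerra's invariance principle for random walks in strong mixing environments under Sznitman's condition $(T)$. A thinning of the environment cuts the trajectory into exactly independent pieces, and a count of bad sites at one fixed scale shows that their durations have moments of all orders. Donsker's theorem then applies. The proof works for every exponential mixing rate, so the assumption relating this rate to the ellipticity constant can be dropped.
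\end{abstract}

\section{Introduction}

A random walk in a random environment (RWRE) is a Markov chain on $\Z^d$ whose transition probabilities are sampled at random and then frozen. A central problem in dimension $d\geq2$ is to pass from spatial information, such as the side through which the walk leaves a large slab, to limit theorems in time. For i.i.d.\ environments, Sznitman and Zerner \cite{SZ99} cut the path into independent pieces, and Sznitman \cite{Sz00,Sz01} bounded their durations and obtained a central limit theorem under his condition $(T)$. In the same i.i.d.\ setting, the recent preprint \cite{OA26} obtains a non-zero velocity from directional transience alone.

For mixing environments, Comets and Zeitouni \cite{CZ04,CZ05} introduced approximate regeneration times, and derived a central limit theorem from moment bounds on them by means of chains with infinite memory. Laws of large numbers were also proved by Rassoul-Agha \cite{RA03} and Guo \cite{Guo14}. Guerra \cite[Theorem 1.3]{Gue19} established the invariance principle under $(T)$ when the mixing rate $g$ and the ellipticity constant $\kappa$ satisfy $g>18\log(1/\kappa)$. His proof combines a family of approximate regeneration times, a bound on transversal fluctuations, a renormalization with boxes of growing size, and the theorem of \cite{CZ05}. Along the same route, Guerra, Valle and Vares \cite{GVV} treated a weaker, polynomial ballisticity condition when $g>2\log(1/\kappa)$. They remark that the existence of a true regeneration structure was unknown.

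Here we construct such a structure, and use it to prove Guerra's theorem for every $g>0$ without any of the four ingredients just listed.

Let us fix the notation. Let $d\geq2$ and $\kappa\in(0,1/(4d)]$. We write $|\cdot|$ for the Euclidean norm and $d_1$ for the distance given by $|\cdot|_1$. The letter $e$ stands for one of the $2d$ unit vectors of $\Z^d$. An environment $\omega$ assigns to each site $x$ a probability vector $\omega_x=(\omega(x,e))_e$ with entries at least $2\kappa$. Its law $\PP$ is translation invariant, as it is throughout \cite{Gue19}, and $\F_A=\sigma(\omega_x:x\in A)$. Under the \emph{quenched law} $P_{x,\omega}$, the chain $(X_t)_{t\geq0}$ starts at $x$ and jumps from $y$ to $y+e$ with probability $\omega(y,e)$. The \emph{annealed law} is $P_x=\PP\otimes P_{x,\omega}$.

\begin{definition}
Let $\partial^rV=\{x\notin V:d_1(x,V)\leq r\}$, where $r\geq1$. Suppose that $\PP$ is $r$-Markovian: for finite $V$, the conditional law of $\omega|_V$ given $\F_{V^c}$ depends only on $\omega|_{\partial^rV}$. Condition \textbf{(SMG)}$_{C,g}$ requires that, for all finite $\Delta\subset V$ with $d_1(\Delta,V^c)\geq r$ and every $A\subset V^c$,
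\begin{equation}\label{mix}
\frac{d\PP[\,\omega|_\Delta\in\cdot\mid\omega|_{V^c}=\eta\,]}{d\PP[\,\omega|_\Delta\in\cdot\mid\omega|_{V^c}=\eta'\,]}
\leq\exp\Big(C\sum_{x\in\Delta,\,y\in A}\ee^{-g|x-y|_1}\Big)
\end{equation}
for almost all pairs $\eta,\eta'$ that coincide on $V^c\setminus A$. Condition \textbf{(SM)}$_{C,g}$ is the same, with the sum taken over $x\in\partial^r\Delta$ and $y\in\partial^rA$.
\end{definition}

\begin{definition}\label{defT}
Let $\ell\in\mathbb S^{d-1}$. Condition \textbf{(T)}$_\ell$ holds if there are $b,\tilde b>0$ such that, for all $l$ in a neighborhood of $\ell$ in $\mathbb S^{d-1}$,
\[
\limsup_{M\to\infty}M^{-1}\log P_0\big[(X_t\cdot l)_{t\geq0}\text{ enters }(-\infty,-bM]\text{ before }[\tilde bM,\infty)\big]<0 .
\]
\end{definition}

\begin{theorem}\label{main}
Let $C,g>0$ and $\ell\in\mathbb S^{d-1}$. Assume \textbf{\textup{(T)}}$_\ell$ and one of \textbf{\textup{(SM)}}$_{C,g}$, \textbf{\textup{(SMG)}}$_{C,g}$. Then $X_n/n$ converges $P_0$-a.s.\ to a deterministic vector $v$ with $v\cdot\ell>0$. Moreover, under $P_0$ the processes
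\[
t\longmapsto\frac{X_{[nt]}-nt\,v}{\sqrt n}
\]
converge in law, for the supremum norm on each bounded time interval, to a Brownian motion with a deterministic non-degenerate covariance matrix.
\end{theorem}

The article is organized as follows. Section \ref{seccone} extracts from $(T)$ the only consequence we need, namely that the walk soon settles in a cone.

Section \ref{secren} constructs the independent pieces. We retain the successive attempts of \cite{SZ99}, and the cones and forced steps of \cite{CZ04}. The new step is to let an attempt also fail at random, with a probability chosen to cancel the dependence between the cone ahead and the half-space behind. This is a form of the splitting method of \cite{AN78,Nu78}. Related constructions turn summable memory into exact renewals in \cite{La86,Be87,CFF02} and \cite[Section 7]{AOV}, and auxiliary random marks produce renewals for walks in dynamic environments in \cite{ABBT}.

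Section \ref{sectail} bounds the durations of the pieces and proves Theorem \ref{main}. As in \cite{Sz00,Gue19}, the walk escapes from a trap along the best of many parallel routes. Our routes are made of blocks of fixed size, as in Kesten's upper tail bound for first passage percolation \cite{Ke86}. For this reason the law of large numbers can replace all fluctuation estimates.

We quote only textbook results. The symbols $c,c'$ denote positive constants which may change from line to line and depend only on the data in Theorem \ref{main}.

\section{The Transient (T) Condition and Confinement to a Cone}\label{seccone}

The assumptions of Theorem \ref{main} are in force from now on. After permuting and reflecting the axes, we may suppose that $e_1\cdot\ell=|\ell|_\infty\geq d^{-1/2}$. We call $x\cdot\ell$ the \emph{height} of $x$, and set
\[
T_h=\inf\{t:X_t\cdot\ell\geq h\},\qquad
\sigma_R=\inf\{t:|X_t|\geq R\},\qquad
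H_x=\inf\{t:X_t=x\}.
\]
By ellipticity, each $\sigma_R$ is a.s.\ finite. The quenched strong Markov property and translation invariance give, for every site $x$ and every measurable set of paths $\mathcal B$,
\begin{equation}\label{first}
P_0[H_x<\infty,\ X_{H_x+\cdot}-x\in\mathcal B]\leq P_0[\mathcal B].
\end{equation}

\begin{lemma}\label{cone}
There is $\zeta\in(0,1/(3\sqrt d)]$ such that, for all $R\geq1$,
\begin{equation}\label{conf}
P_0[X_t\cdot\ell\leq\zeta|X_t|\text{ for some }t\geq\sigma_R]\leq c'\ee^{-cR}.
\end{equation}
Moreover, every $T_h$ is $P_0$-a.s.\ finite, and the exit time $D$ from the cone $\cC=\{x\in\Z^d:x\cdot\ell\geq\zeta|x|\}$ satisfies $P_0[D=\infty]>0$.
\end{lemma}

\begin{proof}
Choose $\alpha\in(0,1)$ so that the directions of the $2d$ vectors $u=\ell+\alpha e$ lie in the neighborhood of Definition \ref{defT}, and put $\zeta=\alpha/(3\sqrt d)$. For each such $u$, the $P_0$-probability that $X\cdot u$ enters $(-\infty,-m]$ before $(0,\infty)$ is at most $c'\ee^{-cm}$.

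Suppose that $(X_t-X_s)\cdot u\leq-m$ for some $s\leq t\leq\sigma_{R+1}$. Consider the first time at which $X\cdot u$ attains its maximum over $[0,t]$. It is the first visit to a site $x$ with $|x|\leq R+2$, and afterwards $X\cdot u$ drops by $m$ before exceeding $x\cdot u$. By \eqref{first} and a union bound over $x$ and $u$, this has probability at most $c'R^d\ee^{-cm}$. Take $m=\zeta R/2$, and note that $\min_u x\cdot u=x\cdot\ell-\alpha|x|_\infty\leq x\cdot\ell-3\zeta|x|$. Outside an event of probability $c'\ee^{-cR}$ we therefore have
\begin{equation}\label{incr}
(X_t-X_s)\cdot\ell\geq3\zeta|X_t-X_s|-\zeta R/2\qquad\text{for all }s\leq t\leq\sigma_{R+1}.
\end{equation}
For $\sigma_R\leq t<\sigma_{R+1}$, add the inequalities for the pairs $(0,\sigma_R)$ and $(\sigma_R,t)$ to get $X_t\cdot\ell\geq2\zeta R>\zeta|X_t|$. A union bound over $R,R+1,\dots$ proves \eqref{conf}. In particular the height is a.s.\ unbounded above.

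Finally, fix $R$ for which the bound in \eqref{conf} is at most $1/2$. Since $e_1\cdot\ell>\zeta$, there is $k$ such that $ke_1+x\in\cC$ whenever $|x|\leq R$. As $\cC+\cC\subset\cC$, the whole path $ke_1+X$ lies in $\cC$ with probability at least $1/2$. Forcing $k$ initial steps $e_1$ gives $P_0[D=\infty]\geq\kappa^k/2$.
\end{proof}

\begin{remark}
One may equally start from the finite-volume forms of $(T)$ in \cite[Lemma 2.2]{Gue19}. For large $M$ they provide a set $\Delta_M\ni0$, contained with its boundary in $\{|x|\leq\rho M\}$, which the walk exits at height at least $M$ except with probability $\ee^{-cM}$. We may intersect $\Delta_M$ with $\{x\cdot\ell<M\}$. Let $t_0=0$, and let $t_{j+1}$ be the first exit time from $X_{t_j}+\Delta_M$ after $t_j$. The first of these crossings that gains less than $M$ in height starts at a newly visited site. By \eqref{first}, it starts by time $\sigma_{R+1}$ with probability at most $c'R^d\ee^{-cM}$. Otherwise, for $s\leq t\leq\sigma_{R+1}$ with $s\in[t_i,t_{i+1})$ and $t\in[t_j,t_{j+1})$,
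\[
(X_t-X_s)\cdot\ell\geq(j-i-2\rho)M,\qquad|X_t-X_s|\leq(j-i+2)\rho M .
\]
With $3\zeta=\min(1/\rho,d^{-1/2})$ and $M=\zeta R/(4\rho+4)$ we recover \eqref{incr}, and hence the lemma.
\end{remark}

\section{An Exact Renewal Structure for Random Walks in Strong Mixing Environments}\label{secren}

A \emph{piece} is a finite nearest neighbor path starting at $0$. If $\nu$ is a law on pieces and $Q$ is a law on paths starting at $0$, let $\nu\oplus Q$ be the law obtained by attaching an independent $Q$-path to the end of a $\nu$-piece. The aim of this section is the following result.

\begin{proposition}\label{renewal}
There is a law $\nu_0$ on pieces such that, with $\nu=\nu_0[\,\cdot\mid\text{the piece lies in }\cC]$, the law of $X$ under $P_0$ is $\nu_0\oplus\nu\oplus\nu\oplus\cdots$. Furthermore:
\begin{itemize}
\item[(i)] Under $\nu_0$, and hence under $\nu$, the endpoint has positive height and the maximal distance from $0$ has an exponential tail.
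\item[(ii)] For every $e$, the law $\nu$ charges a piece with one step equal to $e$ and all other steps equal to $e_1$.
\end{itemize}
\end{proposition}

\subsection{Thinning the Environment}

Put
\[
\psi(\Delta,A)=C(2r+1)^{2d}\ee^{2gr}\sum_{x\in\Delta,\,y\in A}\ee^{-g|x-y|_1}.
\]
Every point of the $r$-boundary of a set is within distance $r$ of that set. Thus $\psi(\Delta,A)$ bounds the exponents in both \textbf{(SM)}$_{C,g}$ and \textbf{(SMG)}$_{C,g}$. We use these conditions only through the next statement, a variant of \cite[Lemma 5]{Guo14}.

\begin{lemma}\label{ratio}
Let $A,B$ be disjoint finite sets, and let $\Delta$ be any set with $d_1(\Delta,A\cup B)\geq r$. For $E\in\F_\Delta$, almost surely,
\[
\ee^{-\psi(\Delta,A)}\,\PP[E\mid\F_B]\leq\PP[E\mid\F_{A\cup B}]\leq\ee^{\psi(\Delta,A)}\,\PP[E\mid\F_B].
\]
\end{lemma}

\begin{proof}
By the monotone class theorem we may take $\Delta$ finite. For a large cube $\Lambda$, apply the mixing condition with $V=\Lambda\setminus(A\cup B)$ and with $A\cup\Lambda^c$ in place of $A$. Averaging one of $\eta,\eta'$ conditionally on $\F_B$ shows that $\PP[E\mid\F_{V^c}]$ and $\PP[E\mid\F_B]$ agree up to a factor $\exp(\psi(\Delta,A)+\psi(\Delta,\Lambda^c))$. Condition on $\F_{A\cup B}$ and let $\Lambda\uparrow\Z^d$, so that $\psi(\Delta,\Lambda^c)\to0$.
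\end{proof}

Fix, once and for all, an integer $L\geq3$ with $Le_1\cdot\ell\geq r$. For $n\in\{0,1,\dots,\infty\}$ define
\[
\cH_n=\{x\in\Z^d:x\cdot\ell<n\},\qquad K_n=(Le_1+\cC)\cap\cH_n .
\]
Then $K_0=\varnothing$ and $d_1(\cH_0,K_\infty)\geq r$. The layer $K_n\setminus K_{n-1}$ has at most $c'n^d$ sites, all at distance at least $n-1$ from $\cH_0$. Hence
\[
\delta_n:=\psi(\cH_0,K_n\setminus K_{n-1})\leq c'\ee^{-cn},
\]
and $\beta_n:=\exp(-\delta_1-\dots-\delta_n)$ decreases exponentially fast to a limit $\beta_\infty>0$.

The next lemma says that if we keep $\omega$ with a suitable probability $q_n(\omega)$, then the environments in $\cH_0$ and $K_n$ become independent and retain their laws. Since $q_n$ decreases in $n$, a rejection is always detected at a finite height.

\begin{lemma}\label{thin}
There are random variables $1=q_0\geq q_1\geq\dots\geq0$, with limit $q_\infty$, such that for all $n\leq\infty$ the variable $q_n$ is $\F_{\cH_0\cup K_n}$-measurable and
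\begin{equation}\label{factor}
\EE[F\,q_n\,G]=\beta_n\,\EE[F]\,\EE[G]
\end{equation}
for every bounded $\F_{\cH_0}$-measurable $F$ and every bounded $\F_{K_n}$-measurable $G$.
\end{lemma}

\begin{proof}
Recall that an inequality between finite measures on a product space extends from rectangles to all measurable sets. For finite $n$, let $\mu_n$ be the product of the laws of $\omega|_{\cH_0}$ and $\omega|_{K_n}$. By Lemma \ref{ratio} with $A=K_n$ and $B=\varnothing$, their joint law has a density $f_n$ with respect to $\mu_n$, with values in $(0,\infty)$, and $f_0=1$. For $E\in\F_{\cH_0}$,
\[
\PP[E\mid\F_{K_n}](\omega)=\int_Ef_n(\eta|_{\cH_0},\omega|_{K_n})\,\PP(d\eta).
\]
So Lemma \ref{ratio} with $A=K_n\setminus K_{n-1}$ and $B=K_{n-1}$ shows that the $\mu_n$-integral of $f_n-\ee^{-\delta_n}f_{n-1}$ over every rectangle is non-negative. Therefore $f_n\geq\ee^{-\delta_n}f_{n-1}$ holds $\mu_n$-a.e., and hence $\PP$-a.s.

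It follows that $q_n:=\beta_n/f_n$ is a.s.\ non-increasing. Replacing $q_n$ by $\min_{k\leq n}q_k$ makes it so everywhere. For finite $n$, \eqref{factor} is the definition of $f_n$. Letting $n\to\infty$ gives the case $n=\infty$ when $G$ depends on finitely many sites, and the monotone class theorem gives the rest.
\end{proof}

\subsection{One Attempt at Regeneration}

Enlarge the quenched and annealed spaces with an independent variable $U$, uniform on $[0,1]$. Let $\pi(\omega)=\prod_{j=0}^{L-1}\omega(je_1,e_1)\geq\kappa^L$. For integers $n\geq L$ consider the decreasing events
\[
\mathcal A_n=\big\{X_L=Le_1,\quad X_t\in Le_1+\cC\text{ for }L\leq t\leq T_n,\quad U\leq\kappa^Lq_n(\omega)/\pi(\omega)\big\},
\]
and let $N=\inf\{n\geq L:\mathcal A_n\text{ does not occur}\}$. The attempt \emph{succeeds} if $N=\infty$. For finite $n$,
\begin{equation}\label{local}
\{N=n\}\text{ is determined by }U,\ (X_t)_{t\leq T_n}\text{ and }\omega|_{\cH_n}.
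\end{equation}
Let $Q$ be the law of $X$ under $P_0[\,\cdot\mid D=\infty]$, and let $a=\kappa^L\beta_\infty P_0[D=\infty]>0$.

\begin{lemma}\label{attempt}
Under $P_0$, the variable $N$ is independent of $\F_{\cH_0}$ and $P_0[n<N<\infty]\leq c'\ee^{-cn}$. For every measurable set of paths $\mathcal B$,
\begin{equation}\label{success}
P_0[N=\infty,\ X_{L+\cdot}-X_L\in\mathcal B\mid\F_{\cH_0}]=a\,Q[\mathcal B].
\end{equation}
\end{lemma}

\begin{proof}
The first $L$ steps prescribed in $\mathcal A_n$ have quenched probability $\pi$, which cancels against the condition on $U$. Since $T_n\geq L$, the Markov property gives
\[
P_{0,\omega}[\mathcal A_n]=\kappa^Lq_nG_n,\qquad G_n=P_{Le_1,\omega}[X_t\in Le_1+\cC\text{ for all }t\leq T_n].
\]
The variable $G_n$ is $\F_{K_n}$-measurable. By \eqref{factor} and translation invariance,
\begin{equation}\label{survive}
P_0[N>n\mid\F_{\cH_0}]=\kappa^L\beta_n\,P_0[D>T_{n-Le_1\cdot\ell}],\qquad n\geq L .
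\end{equation}
The right side is deterministic, which proves the independence. The same computation with $q_\infty$ and the $\F_{K_\infty}$-measurable variable $P_{Le_1,\omega}[X-Le_1\text{ stays in }\cC\text{ and belongs to }\mathcal B]$ proves \eqref{success}. Finally, subtract $a$ from \eqref{survive}. As $T_{n-Le_1\cdot\ell}\geq\sigma_{n-L}$, we obtain from \eqref{conf}
\[
P_0[n<N<\infty]\leq(\beta_n-\beta_\infty)+P_0[\sigma_{n-L}<D<\infty]\leq c'\ee^{-cn}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{renewal}}

We repeat the attempt until it succeeds, using independent uniform variables $U_0,U_1,\dots$. Put $S_0=0$. Given $S_k$, let $N_k$ be the value of $N$ for the environment seen from $X_{S_k}$, the path $X_{S_k+\cdot}-X_{S_k}$ and the variable $U_k$. If $N_k<\infty$, set
\[
S_{k+1}=\inf\{t\geq S_k:(X_t-X_{S_k})\cdot\ell\geq N_k\},
\]
which is finite by Lemma \ref{cone}. At each $S_k$ the walk is strictly higher than ever before. Let $J$ be the first $k$ with $N_k=\infty$, and let $\tau=S_J+L$.

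Fix $k$, finite values $n_0,\dots,n_{k-1}$, and a piece $\gamma$ with $s$ steps and endpoint $x$. Consider
\[
\Gamma=\{N_0=n_0,\dots,N_{k-1}=n_{k-1},\ S_k=s,\ (X_t)_{t\leq s}=\gamma\},
\]
and suppose it is non-empty. By \eqref{local}, this event is determined by $U_0,\dots,U_{k-1}$, the first $s$ steps and $\omega|_{x+\cH_0}$. All sites of $\gamma$ but the last lie in $x+\cH_0$, so $P_{0,\omega}[\Gamma]$ is $\F_{x+\cH_0}$-measurable. The quenched Markov property at time $s$ and Lemma \ref{attempt}, translated by $x$, now give
\begin{align}
P_0[\Gamma,\ N_k=n]&=P_0[\Gamma]\,P_0[N=n]\qquad(n\leq\infty),\label{iid}\\
P_0[\Gamma,\ N_k=\infty,\ X_{\tau+\cdot}-X_\tau\in\mathcal B]&=P_0[\Gamma]\,a\,Q[\mathcal B].\label{indep}
\end{align}
By \eqref{iid}, the $N_k$ are independent copies of $N$, stopped at the first infinite one. Hence $\tau<\infty$ a.s. Let $\nu_0$ be the law of $(X_t)_{t\leq\tau}$. Summing \eqref{indep} over the events $\Gamma$ with a given $\gamma$ shows that $X$ has law $\nu_0\oplus Q$.

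A $Q$-path lies in $\cC$, and $\cC+\cC\subset\cC$. So a $(\nu_0\oplus Q)$-path lies in $\cC$ exactly when its first piece does. Conditioning on this event, which has probability $P_0[D=\infty]>0$, we find
\[
Q=\nu\oplus Q .
\]
Each piece has at least $L$ steps, so iteration identifies the law of $X$ as $\nu_0\oplus\nu\oplus\nu\oplus\cdots$.

\smallskip
(i) The height at time $\tau$ is positive and maximal on $[0,\tau]$, and it is at most $L+\sum_{k<J}(N_k+1)$. Thus
\[
E_0[\ee^{\lambda X_\tau\cdot\ell}]\leq\ee^{\lambda L}\sum_{k\geq0}\big(E_0[\ee^{\lambda(N+1)};\,N<\infty]\big)^k .
\]
By Lemma \ref{attempt}, the expectation on the right tends to $1-a$ as $\lambda\downarrow0$, so the series converges for small $\lambda>0$. If $\sigma_R\leq\tau$, then either $X_{\sigma_R}\notin\cC$ or $X_\tau\cdot\ell\geq\zeta R$. With \eqref{conf}, this gives $P_0[\sigma_R\leq\tau]\leq c'\ee^{-cR}$.

\smallskip
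(ii) For $e=e_1$, use the event $J=0$. For $e\neq e_1$, let the walk take the steps $e_1,e_1,e$ and then steps $e_1$ until time $T_L$. This has positive probability and forces $N_0=L$. The next attempt succeeds with probability $a$. The resulting piece lies in $\cC$, because $e_1$ and $2e_1+e$ have norm at most $3$ and height at least $d^{-1/2}\geq3\zeta$. \qed

\section{Estimates for the Regeneration Time Moments}\label{sectail}

Realize $X$ as the concatenation in Proposition \ref{renewal}, still writing $P_0$ for the underlying law. Let $\tau_0=0$, and let $\tau_1<\tau_2<\cdots$ be the times at which the pieces end. By part (i) and the strong law of large numbers,
\begin{equation}\label{dir}
X_{\tau_j}/j\longrightarrow w:=E_0[X_{\tau_2}-X_{\tau_1}]\quad\text{a.s.},\qquad w\cdot\ell>0 .
\end{equation}

\subsection{Escape from Traps at a Fixed Scale}

Given $\varepsilon\in(0,1)$, $z\in\Z^d$ and $n\in\mathbb N$, call a site $x$ \emph{good} if
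\[
P_{x,\omega}[H_{x+z}\leq n]\geq\kappa^{\varepsilon|z|},
\]
and \emph{bad} otherwise.

\begin{lemma}\label{bad}
For every $\varepsilon\in(0,1)$ one can choose $z$ with $|z|\geq1/\varepsilon$, an integer $n\geq|z|_1$ and $c_\varepsilon>0$ such that, for all finite $W\subset\Z^d$,
\[
\PP[W\text{ contains at least }\varepsilon|W|\text{ bad sites}]\leq\ee^{-c_\varepsilon|W|}.
\]
\end{lemma}

\begin{proof}
Let $z$ be a lattice point closest to $jw$. By \eqref{dir}, if we take $j$ large and then $n'$ large, we have $|z|\geq1/\varepsilon$ and
\[
P_0\big[\,|X_t-z|_1\leq\varepsilon|z|-1\text{ for some }t\leq n'\,\big]\geq1-\tfrac12\ee^{-2/\varepsilon}.
\]
By Markov's inequality, this event has quenched probability at least $1/2\geq\kappa$ outside a set of environments of measure at most $\ee^{-2/\varepsilon}$. At most $\varepsilon|z|-1$ forced steps then lead to $z$. With $n=n'+|z|_1$ we get $\PP[0\text{ is bad}]\leq\ee^{-2/\varepsilon}$.

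Whether $x$ is bad depends only on the environment in $x+\Lambda$, where $\Lambda=[-n,n]^d\cap\Z^d$. Choose $k\geq2n+r$ so large that $\psi\big(\Lambda,\Lambda+(k\Z^d\setminus\{0\})\big)\leq\log2$. Split $W$ into its $k^d$ residue classes $W_i$ modulo $k\Z^d$, and let $Z_i$ count the bad sites of $W_i$. By Lemma \ref{ratio} with $B=\varnothing$, a site of $W_i$ is bad with conditional probability at most $2\ee^{-2/\varepsilon}$, given the states of the other sites of $W_i$. Successive conditioning yields $\EE[\exp(2Z_i/\varepsilon)]\leq3^{|W_i|}$. By the inequalities of Markov and H\"older,
\[
\PP\Big[\sum_iZ_i\geq\varepsilon|W|\Big]
\leq\ee^{-2|W|/k^d}\prod_i\EE[\exp(2Z_i/\varepsilon)]^{1/k^d}
\leq(3\ee^{-2})^{|W|/k^d}.\qedhere
\]
\end{proof}

\begin{proposition}\label{moments}
The variables $\tau_1$ and $\tau_2-\tau_1$ have finite moments of all orders.
\end{proposition}

\begin{proof}
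Let $\cV_x$ be the total number of visits of the walk to $x$. We first show that $\cV_0$ has all moments.

Fix $\varepsilon\in(0,1)$, and take $z,n$ from Lemma \ref{bad}. Since $d\geq2$, there is a lattice unit vector $e$, not parallel to $z$, with $e\cdot z\geq0$. For an integer $m\geq1$, set
\[
R=m|z|,\qquad M=m(n+1),\qquad W=\{ie+jz:0\leq i,j<m\}.
\]
The set $W$ has $m^2$ sites. So, outside a set of environments of measure $\ee^{-c_\varepsilon m^2}$, some row $\{ie+jz:0\leq j<m\}$ has at most $\varepsilon m$ bad sites.

In such an environment, let the walk go straight to $ie$, which has probability at least $\kappa^m\geq\kappa^{\varepsilon R}$. Then let it visit $ie+z,\dots,ie+mz$ in turn, taking at most $n$ steps for each move. A move has probability at least $\kappa^{\varepsilon|z|}$ from a good site, and at least $\kappa^{|z|_1}\geq\kappa^{d|z|}$ from a bad one. Since $|ie+mz|\geq R$, the strong Markov property gives
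\[
P_{0,\omega}[\sigma_R\leq M]\geq\theta:=\kappa^{(d+2)\varepsilon R}.
\]
Apply this bound at the visits to $0$ numbered $1,M+1,2M+1,\dots$, which are at least $M$ steps apart. The quenched probability of more than $M\lceil R/\theta\rceil$ visits to $0$ before $\sigma_R$ is then at most $(1-\theta)^{R/\theta}\leq\ee^{-R}$. A visit after $\sigma_R$ falls under \eqref{conf}. Altogether,
\[
P_0\big[\cV_0>M\lceil R/\theta\rceil\big]\leq\ee^{-c_\varepsilon m^2}+\ee^{-R}+c'\ee^{-cR}.
\]
The first exponent is quadratic in $m$, while $R$ is linear. Hence there is $c_0>0$, \emph{independent of $\varepsilon$}, such that
\[
P_0\big[\cV_0>\kappa^{-(d+3)\varepsilon|z|m}\big]\leq\ee^{-c_0|z|m}\qquad\text{for all }m\geq m_0(\varepsilon).
\]
Summation over $m$ gives $E_0[\cV_0^p]<\infty$ whenever $p(d+3)\varepsilon\log(1/\kappa)<c_0$. As $\varepsilon$ is arbitrary, all moments of $\cV_0$ are finite.

Now let $Y=\max_{t\leq\tau_1}|X_t|$, so that $\tau_1\leq\sum_x\cV_x\mathbf 1_{\{Y\geq|x|\}}$. By \eqref{first}, $\cV_x$ is stochastically dominated by $\cV_0$. For $p\geq1$, the Minkowski and Cauchy--Schwarz inequalities and Proposition \ref{renewal}(i) give
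\[
\|\tau_1\|_p\leq\|\cV_0\|_{2p}\sum_{x\in\Z^d}P_0[Y\geq|x|]^{1/(2p)}<\infty .
\]
The claim for $\tau_2-\tau_1$ follows from $\nu\leq\nu_0/P_0[D=\infty]$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We conclude as in the i.i.d.\ case \cite{Sz00}. Put $\bar\tau=E_0[\tau_2-\tau_1]$ and $v=w/\bar\tau$, so that $v\cdot\ell>0$ and $|v|\leq1$. By Propositions \ref{renewal} and \ref{moments}, the vectors
\[
\xi_k=X_{\tau_{k+1}}-X_{\tau_k}-(\tau_{k+1}-\tau_k)v,\qquad k\geq1,
\]
are i.i.d., centered and square integrable. For real $s\geq0$ let $k(s)=\max\{k:\tau_k\leq s\}$. Then
\begin{equation}\label{approx}
\Big|X_{[s]}-sv-\sum_{1\leq k<k(s)}\xi_k\Big|\leq4\max_{0\leq k\leq s}(\tau_{k+1}-\tau_k)=o(\sqrt s)\quad\text{a.s.},
\end{equation}
where the last step uses $E_0[(\tau_2-\tau_1)^2]<\infty$ and the Borel--Cantelli lemma. The strong law now gives $X_n/n\to v$ a.s. It also gives $k(nt)/n\to t/\bar\tau$ a.s., uniformly on bounded intervals.

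By Donsker's theorem, $n^{-1/2}\sum_{1\leq k\leq nt}\xi_k$ converges in law to a Brownian motion with covariance $E_0[\xi_1\xi_1^{\mathsf T}]$. This convergence may be composed with random time changes that converge uniformly to a deterministic linear function \cite[Section 14]{Bi99}. In view of \eqref{approx}, the process $(X_{[nt]}-ntv)/\sqrt n$ converges to a Brownian motion with covariance
\[
\Sigma=E_0[\xi_1\xi_1^{\mathsf T}]/\bar\tau .
\]
The limit is continuous, so the convergence holds for the supremum norm on bounded intervals.

Finally, suppose that $u\cdot\Sigma u=0$ for some $u\in\mathbb R^d$. Then $u\cdot\xi_1=0$ for every piece charged by $\nu$. Proposition \ref{renewal}(ii) with $e=e_1$ gives $u\cdot(e_1-v)=0$, and with a general $e$ it then gives $u\cdot(e-v)=0$. Comparing $e$ with $-e$ shows that $u=0$. Thus $\Sigma$ is non-degenerate. \qed

\end{document}
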